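\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm,graphicx}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\below}{\sqsubseteq}
\newcommand{\dirsup}{\bigsqcup}
\newcommand{\upupset}{\mathord{\rotatebox[origin=c]{90}{$\twoheadrightarrow$}}}
\newcommand{\ddset}{\mathord{\rotatebox[origin=c]{270}{$\twoheadrightarrow$}}}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\sepfrom}{\mathrel{\triangleright}}
\newcommand{\compl}{{\sim}}
\newcommand{\acompl}{{-}}
\newcommand{\interior}[1]{(#1)^\circ}
\newcommand{\Vita}{V\^{\i}\c{t}\u{a}}

\title{A Direct Proof that the Apartness and\\ Scott Topologies Coincide}
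\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  De Jong showed constructively that the Scott topology of a continuous dcpo
  is the Bridges--\Vita{} apartness topology of its intrinsic apartness,
  provided that the order or the way-below relation is \(\lnot\lnot\)-stable on
  a basis. We prove this directly from the definitions. The proof consists of
  one observation: a basic Scott open is the largest Scott open that avoids the
  basis elements lying outside it. The argument uses only a weak form of the
  hypothesis, and we show that this form is also necessary. We also derive
  de Jong's second main result, tightness and cotransitivity for sharp
  elements, from a single topological reformulation of sharpness.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The Scott topology connects the order theory of directed complete posets (dcpos)
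with general topology \citep{AbramskyJung1995,GierzEtAl2003}. In constructive
mathematics it also provides a way of telling points apart. Following
\citet{deJong2023}, two points are \emph{intrinsically apart} if some Scott open
contains one and omits the other. From a topology and an apartness,
\citet{BridgesVita2011} build a further topology, the \emph{apartness topology},
and one may ask whether this returns the Scott topology that we started with.

With excluded middle it always does. The first main theorem of
\citet[Section~4]{deJong2023} says that it does so constructively for a
continuous dcpo with a basis \(B\) on which \(\ll\) or \(\below\) is
\(\lnot\lnot\)-stable, and that the basic Scott opens \(\upupset a\), for
\(a \in B\), then form a \(\lnot\lnot\)-stable basis of the topology. We obtain
both conclusions at once (Section~\ref{sec:apartness-topology}) by observing
that
\begin{center}
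  \(\upupset a\) is the largest Scott open disjoint from
  \(B \setminus \upupset a\).
\end{center}
Each conclusion comes down to showing that a certain Scott open containing
\(\upupset a\) is equal to it, and each of these two opens is disjoint from
\(B \setminus \upupset a\) by its definition.

\begin{warning}\label{warning}
  Two topologies coincide when they have the same opens. Here this means that
  the Scott opens are the \emph{unions} of apartness complements. In
  \citep{deJong2023} the coincidence is followed by a paraphrase which, with the
  definitions given there, says that every Scott open is a \emph{single}
  apartness complement. That paraphrase must be read with unions. Taken
  literally, it is equivalent to excluded middle for any inhabited dcpo, even
  the one with a single point (Proposition~\ref{unions-needed}).
\end{warning}

\subsection{Foundations}
The setting is that of \citep{deJong2023}: an intuitionistic set theory with
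powersets, such as IZF. No choice principle is used, and excluded middle occurs
only where it is named. A proposition \(P\) is \emph{\(\lnot\lnot\)-stable} if
\(\lnot\lnot P \to P\), and \emph{decidable} if \(P \lor \lnot P\). Decidable
propositions are \(\lnot\lnot\)-stable, and excluded middle holds exactly when
all propositions are \(\lnot\lnot\)-stable.

\subsection{Contributions}
Our main contribution is the proof of Theorem~\ref{main}. De Jong's proof
proceeds in stages. It imports the reverse Kolmogorov property and two
propositions of \citet[Propositions~2.2.2 and~2.2.7]{BridgesVita2011}, deduces
from these a criterion for general spaces with a \(\lnot\lnot\)-stable basis,
and then verifies the criterion for dcpos, using the interpolation property to
know that \(\upupset a\) is open. We need neither the imported propositions nor
the criterion, and the coincidence of the topologies no longer passes through
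the stability of the basic opens. What remains is one textbook lemma, which we
prove, and one short argument. No result is quoted in any proof below.

The proof also shows which hypothesis is needed.
Proposition~\ref{characterization} gives a necessary and sufficient condition
for the topologies to coincide, and this condition does not depend on the basis.

Finally, Theorem~\ref{sharp-theorem} is the second main result of
\citet[Section~5]{deJong2023}. Its two halves were originally proved by separate
interpolation arguments, using an order-theoretic description of the apartness.
We read both off Lemma~\ref{sharp-lemma}.

\subsection{Related work}
The intrinsic apartness of dcpos, sharp elements, \(\lnot\lnot\)-stable bases
and the results that we reprove are due to \citet{deJong2021,deJong2023}. We
know of no proofs of these results other than his. His proofs are not long, and
ours keep his essential step, which is to approximate a point of a Scott open by
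a basis element of that open. The fact that an open disjoint from a set lies in
the apartness complement of that set, which we check where we use it, is the
idea behind \citep[Proposition~2.2.2]{BridgesVita2011}.

Lemma~\ref{basic-opens} is standard, and the proof of its second part is the
usual argument for interpolation; see
\citep[Sections~2.2 and~2.3]{AbramskyJung1995} or
\citep[Sections~I-1 and~II-1]{GierzEtAl2003}.

The condition in Lemma~\ref{sharp-lemma} is a one-sided version, at a single
point, of a familiar requirement in constructive topology: if \(x\) lies in an
open, then any point either lies in that open or is apart from \(x\). Forms of
it occur in \citep{BridgesVita2011} and \citep{Waaldijk2012}. Sharpness has
other topological descriptions, through located neighbourhood filters
\citep[Section~5]{deJong2023} and, for Scott domains, through points of the
patch locale \citep{Tosun2026}.

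\section{Preliminaries}\label{sec:preliminaries}
For subsets \(X\) and \(Y\) of a set \(D\), we write
\(\lnot X \coloneqq \{x \in D \mid x \notin X\}\) and
\(Y \setminus X \coloneqq Y \cap \lnot X\). We call \(X\) and \(Y\)
\emph{disjoint} if \(X \cap Y = \emptyset\).

\begin{definition}[Dcpo and way-below relation]
  A subset \(S\) of a poset \((D,\below)\) is \emph{directed} if it has an
  element and any two of its elements have an upper bound in \(S\). The poset is
  a \emph{dcpo} if each such \(S\) has a supremum \(\dirsup S\). In a dcpo,
  \(x \ll y\) means that each directed \(S\) with \(y \below \dirsup S\) has an
  element above \(x\). We put
  \(\upupset x \coloneqq \{y \in D \mid x \ll y\}\) and
  \(\ddset x \coloneqq \{y \in D \mid y \ll x\}\).
\end{definition}

We freely use two immediate consequences of the definition: \(x \ll y\) implies
\(x \below y\), and \(w \below x \ll y \below z\) implies \(w \ll z\).

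\begin{definition}[Basis and continuity]
  A subset \(B\) of a dcpo \(D\) is a \emph{basis} if, for each \(x \in D\), the
  set \(B \cap \ddset x\) is directed and \(x = \dirsup (B \cap \ddset x)\). The
  dcpo is \emph{continuous} if \(D\) itself is a basis.
\end{definition}

\begin{definition}[Scott topology]
  A \emph{Scott open} of a dcpo is an upper set \(U\) such that each directed
  set with supremum in \(U\) has an element in \(U\). The \emph{interior}
  \(X^\circ\) of a subset \(X\) is the union of the Scott opens contained in
  \(X\), and is the largest of them. A basis of the Scott topology is
  \emph{\(\lnot\lnot\)-stable} if each of its members \(U\) equals
  \(\interior{\lnot\lnot U}\).
\end{definition}

\begin{lemma}\label{basic-opens}
  Let \(B\) be a basis of a dcpo \(D\).
  \begin{enumerate}
  \item Every Scott open \(V\) equals
    \(\bigcup\{\upupset b \mid b \in B \cap V\}\).
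  \item The set \(\upupset a\) is Scott open for every \(a \in D\).
  \end{enumerate}
  Thus the sets \(\upupset b\) with \(b \in B\) form a basis of the Scott
  topology.
\end{lemma}
\begin{proof}
  (1): The union lies in \(V\) because \(V\) is an upper set. A point
  \(x \in V\) is the supremum of the directed set \(B \cap \ddset x\), which
  therefore has an element in \(V\).

  (2): The set \(\upupset a\) is an upper set. Let \(S\) be directed with
  \(a \ll \dirsup S\), and put
  \(T \coloneqq \bigcup_{s \in S} (B \cap \ddset s)\). As a directed union of
  directed sets, \(T\) is directed. Each \(s \in S\) is the supremum of a subset
  of \(T\), so \(\dirsup S \below \dirsup T\). Hence \(a \below b \ll s\) for
  some \(b \in B\) and \(s \in S\), and so \(s \in \upupset a\).
\end{proof}

\section{The apartness topology}\label{sec:apartness-topology}
We recall the remaining definitions, prove the main theorem, and then determine
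how far its hypothesis and conclusion can be improved.

\begin{definition}[Intrinsic apartness]
  For points of a dcpo, \(x \sepfrom y\) means that there is a Scott open \(U\)
  with \(x \in U\) and \(y \notin U\). The \emph{intrinsic apartness}
  \(x \apart y\) holds if \(x \sepfrom y\) or \(y \sepfrom x\). This relation is
  symmetric and irreflexive.
\end{definition}

\begin{definition}[Apartness complement and topology]
  For a subset \(A\) of a dcpo \(D\), put
  \[
    \compl A \coloneqq \{x \in D \mid \forall_{y \in A}\, x \apart y\}
    \qquad\text{and}\qquad
    \acompl A \coloneqq \interior{\compl A}.
  \]
  The set \(\acompl A\) is the \emph{apartness complement} of \(A\). The
  \emph{apartness topology} has these sets as a basis, so its opens are the
  unions of apartness complements.
\end{definition}

Apartness complements are the \emph{nearly open} sets of \citep{deJong2023}.
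Note that \(\acompl A\) is Scott open, being an interior, and that it is
disjoint from \(A\), since \(\apart\) is irreflexive.

\begin{theorem}[{\citealp[Section~4]{deJong2023}}]\label{main}
  Let \(B\) be a basis of a continuous dcpo \(D\). Suppose that one of the
  relations \(\ll\) and \(\below\), restricted to \(B\), is
  \(\lnot\lnot\)-stable; in particular, it suffices that one of them is
  decidable. Then
  \[
    \upupset a = \acompl(B \setminus \upupset a)
               = \interior{\lnot\lnot\upupset a}
    \qquad\text{for every } a \in B.
  \]
  Consequently, the Scott and apartness topologies of \(D\) coincide, and
  \(\{\upupset a \mid a \in B\}\) is a \(\lnot\lnot\)-stable basis for them.
\end{theorem}
\begin{proof}
  Since \(\ll\) is contained in \(\below\), stability of either relation takes
  us from \(\lnot\lnot(a \ll b)\) to \(a \below b\) for \(a,b \in B\). Hence
  \begin{equation}\label{condition}\tag{\(*\)}
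    \lnot\lnot(a \ll b) \;\to\; \upupset b \subseteq \upupset a
    \qquad\text{for all } a,b \in B.
  \end{equation}
  Fix \(a \in B\) and put \(A \coloneqq B \setminus \upupset a\). If a Scott
  open \(V\) is disjoint from \(A\), then each \(b \in B \cap V\) satisfies
  \(\lnot\lnot(a \ll b)\), so \(V \subseteq \upupset a\) by \eqref{condition}
  and Lemma~\ref{basic-opens}(1). This applies to \(V = \acompl A\) and to
  \(V = \interior{\lnot\lnot\upupset a}\).

  Conversely, the Scott open \(\upupset a\) itself witnesses that each of its
  points is apart from each point of \(A\). So it lies in \(\compl A\), as well
  as in \(\lnot\lnot\upupset a\), and therefore in both interiors. This proves
  the equalities.

  By Lemma~\ref{basic-opens}(1), every Scott open is now a union of apartness
  complements, and any such union is Scott open.
\end{proof}

After its first sentence, the proof uses only \eqref{condition}. This is exactly
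the condition required.

\begin{proposition}\label{characterization}
  For a basis \(B\) of a continuous dcpo \(D\), the following are equivalent:
  \begin{enumerate}
  \item \(B\) satisfies \eqref{condition};
  \item the basis \(\{\upupset a \mid a \in B\}\) of the Scott topology is
    \(\lnot\lnot\)-stable;
  \item the Scott and apartness topologies of \(D\) coincide.
  \end{enumerate}
  In particular, if one basis satisfies \textup{(1)} or \textup{(2)}, then every
  basis does, including \(D\) itself.
\end{proposition}
\begin{proof}
  The proof of Theorem~\ref{main} derives (2) and (3) from (1). For the
  converses, let \(a,b \in B\) satisfy \(\lnot\lnot(a \ll b)\). Then
  \(\upupset b \subseteq \lnot\lnot\upupset a\) by transitivity of \(\ll\). As
  \(\upupset b\) is Scott open, (2) gives \(\upupset b \subseteq \upupset a\) at
  once.

  Assume (3) instead, and let \(d \in B \cap \ddset a\). There is a set \(A\)
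  with \(a \in \acompl A \subseteq \upupset d\). The upper set \(\acompl A\)
  contains \(\upupset a\), so \(A\) is disjoint from \(\upupset a\), hence from
  \(\lnot\lnot\upupset a\), and hence from \(\upupset b\). The Scott open
  \(\upupset b\) thus witnesses that its points are apart from those of \(A\),
  and we get \(\upupset b \subseteq \acompl A \subseteq \upupset d\). Since
  \(d\) was arbitrary, every \(c \in \upupset b\) is an upper bound of
  \(B \cap \ddset a\), so that \(a \below c\) and
  \(\upupset c \subseteq \upupset a\). Lemma~\ref{basic-opens}(1), applied to
  \(V = \upupset b\), now gives \(\upupset b \subseteq \upupset a\).

  The last claim holds because (3) does not mention \(B\).
\end{proof}

\begin{example}[Algebraic dcpos]
  Suppose that \(b \ll b\) for all \(b \in B\). Then \(\ll\) and \(\below\)
  agree on \(B\), and \(\upupset b \subseteq \upupset a\) is equivalent to
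  \(a \below b\) for \(a,b \in B\). So the topologies coincide if and only if
  \(\below\) is \(\lnot\lnot\)-stable on \(B\). For instance, any set ordered by
  equality is such a dcpo, with itself as basis, because its directed subsets
  are singletons. For the powerset of a singleton, ordered by equality, the
  topologies therefore coincide if and only if excluded middle holds. Hence the
  hypothesis of Theorem~\ref{main} cannot simply be omitted.
\end{example}

Lastly, we justify Warning~\ref{warning}.

\begin{proposition}\label{unions-needed}
  Let \(D\) be an inhabited dcpo. Every Scott open of \(D\) is an apartness
  complement if and only if excluded middle holds.
\end{proposition}
\begin{proof}
  Any Scott open \(U\) satisfies
  \(U \subseteq \acompl(\lnot U) \subseteq \lnot\lnot U\), so excluded middle
  gives \(U = \acompl(\lnot U)\). Conversely, let \(P\) be a proposition with
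  \(\lnot\lnot P\). The set \(U \coloneqq \{x \in D \mid P\}\) is Scott open,
  because directed sets are inhabited. Suppose that \(U = \acompl A\). An
  element of \(A\) would lie outside \(U\) and so refute \(P\). Thus \(A\) is
  empty and \(U = \acompl\emptyset = D\). As \(D\) is inhabited, \(P\) holds.
\end{proof}

\section{Sharpness, tightness and cotransitivity}\label{sec:sharpness}
In this section \(D\) is an arbitrary continuous dcpo, and we use
Lemma~\ref{basic-opens} with \(B = D\). Once sharpness is expressed in terms of
opens, tightness and cotransitivity each follow by choosing a suitable open.

\begin{definition}[Sharpness]
  A point \(z \in D\) is \emph{sharp} if, whenever \(a \ll b\) in \(D\), either
  \(a \ll z\) or \(\lnot(b \below z)\).
\end{definition}

\begin{lemma}\label{sharp-lemma}
  A point \(z \in D\) is sharp if and only if, for every Scott open \(U\) and
  every \(x \in U\), we have \(z \in U\) or \(x \sepfrom z\).
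\end{lemma}
\begin{proof}
  Let \(z\) be sharp and \(x \in U\). Two applications of
  Lemma~\ref{basic-opens}(1) give \(a \ll b \ll x\) with \(a,b \in U\). If
  \(a \ll z\), then \(z \in U\). If \(\lnot(b \below z)\), then \(\upupset b\)
  witnesses \(x \sepfrom z\).
  For the converse, given \(a \ll b\), take \(U = \upupset a\) and \(x = b\),
  and note that \(b \sepfrom z\) excludes \(b \below z\).
\end{proof}

\begin{theorem}[{\citealp[Section~5]{deJong2023}}]\label{sharp-theorem}
  Let \(x,y,z \in D\) with \(z\) sharp.
  \begin{enumerate}
  \item \emph{Tightness:} if \(\lnot(x \sepfrom z)\), then \(x \below z\). So if
    \(x\) is also sharp, then \(\lnot(x \apart z)\) implies \(x = z\).
  \item \emph{Cotransitivity:} if \(x \apart y\), then \(x \apart z\) or
    \(y \apart z\).
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1): For each \(b \ll x\), Lemma~\ref{sharp-lemma} with \(U = \upupset b\)
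  gives \(b \ll z\). Hence \(x = \dirsup \ddset x \below z\). The second claim
  follows by exchanging \(x\) and \(z\) and using antisymmetry.

  (2): By symmetry we may assume that a Scott open \(U\) contains \(x\) and
  omits \(y\). By Lemma~\ref{sharp-lemma}, either \(x \sepfrom z\), or
  \(z \in U\) and then \(z \sepfrom y\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Both of de Jong's main theorems follow in a few lines from the standard
description of the Scott opens in Lemma~\ref{basic-opens}. For the first, one
exhibits \(\upupset a\) as the apartness complement of the basis elements
outside it. This works under condition \eqref{condition}, which is also
necessary for the two topologies to coincide. For the second, one restates
sharpness as a property of Scott open neighbourhoods.

\end{document}
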